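\documentclass[envcountsame,11pt]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\G}{\mathcal{G}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Val}{\mathit{Val}}
\newcommand{\CN}{\mathit{CN}}
\newcommand{\NT}{\mathit{NT}}
\newcommand{\MP}{\mathit{MP}}
\newcommand{\PSPACE}{\textbf{PSPACE}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\begin{document}

\title{One-Counter Concurrent Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study two-player zero-sum stochastic games with finitely many control states and one unbounded counter, in which the players choose their actions simultaneously. One player wants the counter to reach zero, and the other wants to prevent this. The model contains the games of survival of Milnor and Shapley, one-counter Markov decision processes, and turn-based stochastic energy games. The known algorithms for the last two classes depend on optimal strategies that ignore the counter. With simultaneous moves, such strategies can be worthless.

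We show that the termination value of every such game can be computed to any precision. Its limit for large initial counters is an algebraic number, which can be compared with a rational in polynomial space. The limit is approached at a polynomial rate, with an explicit exponent. For unit counter updates, almost-sure and limit-sure termination are in PSPACE.

The method also solves finite concurrent games in which a player maximizes the \emph{probability} that the mean payoff meets a given threshold. Their values are algebraic, and the value, almost-sure and positive problems are all in PSPACE.

The main step compresses the infinite system of optimality equations into a finite system of drift inequalities with a variance penalty.
\end{abstract}

\section{Introduction}

Concurrent stochastic games \cite{Sha53} describe two adversaries who act at the same time on a random system. In each round both choose an action, neither seeing the other's choice, and the pair of actions determines a probability distribution on the next state. When there are finitely many states, there are algorithms for reachability \cite{AHK07,EY08} and for expected mean payoff \cite{CMH08}.

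Often the players also compete over an unbounded quantity, such as a fortune, a queue length or a stock of energy. We model this by a counter which every transition may change, and call the resulting games \emph{one-counter concurrent stochastic games} (OC-CSGs). Player Max wants the game to \emph{terminate}, which means that the counter falls to zero or below. Player Min wants to avoid this. We write $v(q,n)$ for the value of this game from state $q$ and counter $n$. With a single control state these are the \emph{games of survival} of Milnor and Shapley \cite{MS57}. From the point of view of Min they are concurrent energy games.

The basic algorithmic question is whether $v(q,n)$ can be computed to a given precision. Finite-horizon games give lower bounds that converge to it, so the difficulty is to obtain upper bounds. If the counter is replaced by a stack, no approximation algorithm exists, even with one player \cite{EY15}.

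Br\'azdil, Bro\v{z}ek, Etessami, Ku\v{c}era and Wojtczak \cite{BBEKW10} studied the one-player case, and we build on their central idea. They remove the boundary at zero and consider the objective $\CN$ (``cover negative''), which requires the counter to be unbounded from below. This objective does not depend on the initial counter, and they reduce it to a drift condition on the finite control. They then use the solution to answer termination questions. The approach was later extended to turn-based games \cite{BBE10}, where it also yields an approximation algorithm \cite{BBEK13}.

Those extensions use two facts: both players have optimal strategies for $\CN$ that depend only on the control state, and $v(q,n)$ approaches its limit exponentially fast in $n$. Both facts fail for concurrent games (see Appendix~\ref{app-examples}). Min may have to accept a small risk of losing outright in exchange for a small upward drift, and adjust that risk forever as the counter moves. Whether the exchange pays depends on the variance of the counter as well as its drift. We show that a finite condition still captures it. We obtain the following results.

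\begin{enumerate}
\item For OC-CSGs without boundary:
  \begin{enumerate}
  \item The value of $\CN$ equals $\lim_n v(q,n)$. It is algebraic and can be compared with a given rational in \PSPACE, even when counter updates are written in binary.
  \item The probability that the mean payoff meets a given threshold also has an algebraic value, with comparison in \PSPACE. This covers $\liminf$ and $\limsup$ averages, and strict and non-strict thresholds.
  \item For all these objectives, almost-sure and positive winning are in \PSPACE\ for both players.
  \end{enumerate}
\item For OC-CSGs with boundary:
  \begin{enumerate}
  \item In a game of size $L$, the value $v(q,n)$ is within $\eta$ of its limit once $n\ge(1/\eta)^{2^{\poly(L)}}$. A doubly exponential dependence on $L$ is necessary.
  \item The termination value can be approximated to any precision, and near-optimal strategies can be computed for both players.
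  \item For updates in $\{-1,0,1\}$, it is decidable in \PSPACE\ whether the termination value is $1$, and whether Max can terminate almost surely.
  \end{enumerate}
\end{enumerate}

To our knowledge, no algorithm was known for any of these problems in general concurrent games. We do not determine their exact complexity. In particular, our approximation algorithm uses doubly exponential space.

\medskip
\noindent{\bf Related work.}
The closest results concern turn-based games. Qualitative termination is in $\textbf{NP}\cap\textbf{coNP}$ \cite{BBE10}, and the termination value can be approximated \cite{BBEK13}, also in combination with a parity condition \cite{DM23}. Comparing the termination value exactly with a rational is at least as hard as the Positivity problem for linear recurrences, already with one player \cite{PB23}. Etessami and Yannakakis \cite{EY08} solve termination for single-exit recursive concurrent games. That model does not cover ours, since it passes no control state back when the stack shrinks.

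Algorithms for finite concurrent mean-payoff games, from \cite{CMH08} to the recent \cite{AC26,Approx26}, concern the \emph{expectation} of the mean payoff. Chatterjee and Ibsen-Jensen \cite{CI15} study almost-sure and positive winning. They give algorithms when the required mean payoff is the maximal reward or arbitrarily close to it, and a hardness result for general thresholds. Item 1(c) supplies an algorithm for general thresholds.

Several of our tools are borrowed. Letting a counter select a stationary strategy goes back to Blackwell and Ferguson \cite{BF68} and Mertens and Neyman \cite{MN81}; geometrically spaced counter levels appear in \cite{HIN25}. Describing a value by inequalities with slack follows Everett \cite{Eve57}, and the use of real algebra follows Bewley and Kohlberg \cite{BK76}. Inf-convolution is a standard way to regularize supersolutions \cite{LL86}. The truncation in Section~\ref{sec-boundary} is that of \cite{BBEK13}, and the restart argument for almost-sure winning follows Gimbert and Horn \cite{GH10}. The new ingredient is the notion of certificate in Definition~\ref{def-cert}, together with the proof that certificates determine the value.

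\section{Basic definitions}
\label{sec-defs}

\begin{definition}
A {\bf one-counter concurrent stochastic game (OC-CSG)} is a tuple $\G=(Q,A,B,R,P)$, where
\begin{itemize}
\item $Q$ is a finite set of \emph{states};
\item $A(q)$ and $B(q)$ are the finite non-empty sets of \emph{actions} of Max and Min in $q\in Q$;
\item $R\subseteq Q\times\Rset\times Q$ is a finite set of \emph{rules}, and $d$ is called the \emph{update} of the rule $(q,d,q')$;
\item $P(q,a,b)$, for $a\in A(q)$ and $b\in B(q)$, is a probability distribution on the rules leaving $q$.
\end{itemize}
\end{definition}

We fix $W\ge1$ with $|d|\le W$ for all updates. A game is \emph{rational} if its probabilities are rational and its updates are integers. We then write $\|\G\|$ for the length of its binary encoding and take $W\le 2^{\|\G\|}$. A \emph{unit} game is a rational game with updates in $\{-1,0,1\}$. Algorithms take rational games as input; real updates are needed in Section~\ref{sec-mp}.

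In each round the players choose $a$ and $b$ independently, and a rule is drawn from $P(q,a,b)$. A \emph{strategy} maps each finite history of actions and rules to a \emph{mixed action}, that is, a distribution on the available actions. We write $q_t$ for the state after $t$ rounds and $S_t$ for the sum of the first $t$ updates. For a mixed action $\mu$ of Min, $\E_{q,a,\mu}$ denotes expectation over the rule $(q,d,q')$ drawn in one round.

An \emph{objective} $O$ is a Borel set of runs. Its \emph{value} is
\[
\Val^O(q)=\sup_\sigma\inf_\pi\calP^{\sigma,\pi}_q(O)=\inf_\pi\sup_\sigma\calP^{\sigma,\pi}_q(O),
\]
where $\sigma$ and $\pi$ range over strategies of Max and Min. Our proofs establish the second equality for the objectives we use. A player wins $O$ \emph{almost surely}, or \emph{positively}, if one strategy of that player gives $O$ probability $1$, or positive probability, against every strategy of the opponent.

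The \emph{termination} objective for the initial counter $x\in\Rset$ is $\NT(x)=\{\exists t\ge0:\ x+S_t\le0\}$. A \emph{configuration} is a pair of a state and a counter value. We put
\[
v(q,x)=\Val^{\NT(x)}(q),\qquad w(q)=\lim_{x\to\infty}v(q,x).
\]
The function $v(q,\cdot)$ is non-increasing, and equals $1$ for $x\le0$. The following facts are standard.

\begin{lemma}\label{lem-basic}
\begin{enumerate}
\item[(a)] The value $v(q,x)$ exists, and is the limit of the values $v_k(q,x)$ of terminating within $k$ rounds. For $x>0$, Min has a mixed action $\mu$ such that $\E_{q,a,\mu}[v(q',x+d)]\le v(q,x)$ for all $a$. Always playing such actions is optimal for Min.
\item[(b)] Let $T$ be the first time the run enters a set of configurations that includes all those with counter at most $0$. The game that pays $v(q_T,x+S_T)$ if $T<\infty$, and $0$ otherwise, has value $v(q,x)$.
\end{enumerate}
\end{lemma}

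\begin{proof}
For $x>0$, $v_{k+1}(q,x)$ is the value of the matrix game with entries $\E_{q,a,b}[v_k(q',x+d)]$. The $v_k$ increase, and by continuity their limit satisfies the same equation. Max can guarantee each $v_k$. If Min plays optimally in the limiting matrix games, the limit is a supermartingale until termination. This proves (a) and the upper bound in (b). A strategy of Max that guarantees $v(q,x)-\eta$ for termination also guarantees it in the stopped game, because Min could switch to optimal play at time $T$.\qed
\end{proof}

We use first-order formulas over the ordered field $\Rset$, with integer coefficients. We call a formula \emph{short} if it can be constructed from the input in polynomial time, and its degrees and its number of quantifier blocks in prenex form are bounded by absolute constants. We need two results from \cite{Ren92}; see also \cite[Chapters 13 and 14]{BPR06}.
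\begin{itemize}
\item[(R1)] The truth of short sentences is decidable in \PSPACE.
\item[(R2)] A short formula of length $L$ with at most two free variables is equivalent to a quantifier-free formula whose polynomials have integer coefficients, and have degrees and coefficient bit lengths at most $2^{\poly(L)}$.
\end{itemize}
In particular, a real number defined by a short formula is algebraic.

\section{OC-CSGs Without Boundary}
\label{sec-noboundary}

In this section the counter may become negative, and we consider the objective
\[
\CN=\{\liminf\nolimits_{t\to\infty}S_t=-\infty\}
\]
of \cite{BBEKW10}. Proofs that are not given here are in Appendix~\ref{app-noboundary}.

\begin{theorem}\label{thm-cn}
In every OC-CSG, $\Val^{\CN}=w$. In a rational game, $w(q)$ is algebraic and can be compared with a given rational in \PSPACE.
\end{theorem}

We prove this in three steps. We first identify $\Val^{\CN}$ with $w$, then characterize $w$ by finite systems of inequalities, and finally express this characterization by a short formula.

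\subsection{Reduction to Large Initial Counters}

Max can lower the counter by any prescribed amount while almost preserving $w$.

\begin{lemma}\label{lem-descent}
Let $q\in Q$ and $D,\eta>0$, and let $T=\min\{t\mid S_t\le-D\}$. Max has a strategy from $q$ that ensures $\E[\one_{T<\infty}\,w(q_T)]\ge w(q)-\eta$. Consequently $\Val^{\CN}=w$.
\end{lemma}

\subsection{Reduction to Certificates}

For $\eps\in(0,1/2]$ and $\beta>0$, define
\[
m_\beta(y)=\min\{|y|,\ y^2/\beta\},\qquad \varphi_{\eps,\beta}(y)=y+\eps\,m_\beta(y).
\]
Since $m_\beta$ is $2$-Lipschitz, $\varphi_{\eps,\beta}$ is continuous and non-decreasing.

\begin{definition}[certificates, safe vectors]\label{def-cert}
Let $z\in[0,\infty)^Q$ and $s>0$. An \emph{$(\eps,\beta,s)$-certificate for $z$} consists of a vector $u\in\Rset^Q$ with $\|u-z\|_\infty\le\beta^2$ and mixed actions $(\mu_q)_{q\in Q}$ of Min such that
\begin{equation}\label{eq-cert}
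\E_{q,a,\mu_q}\bigl[\varphi_{\eps,\beta}\bigl(u(q')-u(q)-s\,d\bigr)\bigr]\le0
\qquad\text{whenever } z(q)<1 \text{ and } a\in A(q).
\end{equation}
The vector $z$ is \emph{safe} if
\[
\exists\eps\in(0,\tfrac12]\ \ \exists\beta_1>0\ \ \forall\beta\in(0,\beta_1]\ \ \exists s_0>0\ \ \forall s\in(0,s_0):\quad z\text{ has an }(\eps,\beta,s)\text{-certificate}.
\]
\end{definition}

Here $z(q)$ is a proposed bound on the termination probability, and $s$ is the amount of that probability which Min would trade for one unit of the counter. Condition~(\ref{eq-cert}) says that $u(q_t)-sS_t$ is a supermartingale with room to spare. Large increments pay a proportional penalty. Small increments pay a variance penalty, whose weight grows as $\beta\to0$.

\begin{proposition}\label{prop-safe}
In every OC-CSG, $w(q)=\inf\{z(q)\mid z\text{ is safe}\}$ for all $q\in Q$.
\end{proposition}

The proposition rests on three lemmas. The first extracts certificates from the value function. Let $C$ be the set of distinct entries of $w$. Let $g$ be the least distance between two elements of $C$, with $g=1$ if $|C|=1$. Put $\eps_0=1/(32|Q|)$ and
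\[
z_\eps(q)=w(q)+32\eps\sum_{r\in C}\min\{w(q),r\}.
\]
Then $w\le z_\eps\le w+32|Q|\eps$, and distinct entries of $z_\eps$ differ by at least $g$.

\begin{lemma}\label{lem-complete}
For every $\rho>0$ there is $s_0>0$ such that $z_\eps$ has an $(\eps,\beta,s)$-certificate for all $\eps\in(0,\eps_0]$, $\beta\in[\rho,g/2]$ and $s\in(0,s_0)$.
\end{lemma}

To prove it, we compose $v$ with a concave function $\psi$ that is close to the identity but sharply curved near each point of $C$. The curvature pays for the penalty. We then eliminate the counter by minimizing $\psi(v(q,x))+sx$ over $x$, separately in each state.

The second lemma assembles certificates into a strategy.

\begin{lemma}\label{lem-sound}
Let $z\in[0,\infty)^Q$, let $\eps\in(0,1/2]$, and let $K\ge1$ be an integer. Let $0<\beta_0\le\eps/(512W)$ be such that distinct entries of $z$ differ by at least $2\beta_0$. Suppose that $z$ has an $(\eps,\beta,\beta^{K+1})$-certificate for every $\beta\in(0,\beta_0]$. Then Min has a strategy $\pi$ such that, for all $q$ and $\sigma$,
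\[
\calP^{\sigma,\pi}_q\bigl(\NT(3\beta_0^{-K-1})\bigr)\le z(q)+1024K\beta_0/\eps .
\]
\end{lemma}

Min follows one certificate until the counter leaves a window, and then changes to the certificate that belongs to the new counter value. Higher counter values use smaller $\beta$ and $s$. The variance penalty collected while crossing the window pays for the change.

Lemma~\ref{lem-sound} needs $s$ to be a fixed power of $\beta$, whereas Lemma~\ref{lem-complete} gives no bound on how small $s$ must be. The third lemma closes this gap. It applies because certificates are finite objects.

\begin{lemma}\label{lem-growth}
\begin{enumerate}
\item[(a)] If $f:(0,\rho_1]\to(0,1]$ is semi-algebraic, there is an integer $K\ge1$ such that $f(\rho)\ge\rho^K$ for all sufficiently small $\rho$.
\item[(b)] If $f:(0,1/2]\to(0,1]$ is non-decreasing and is defined by a short formula of length $L$, then $f(\rho)\ge\rho^K$ for all $\rho\in(0,1/2]$, with $K=2^{\poly(L)}$.
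\end{enumerate}
\end{lemma}

\begin{proof}[of Proposition~\ref{prop-safe}]
By Lemma~\ref{lem-complete}, $z_\eps$ is safe for every $\eps\le\eps_0$, and $z_\eps\to w$ as $\eps\to0$.

Conversely, let $z$ be safe, with witnesses $\eps$ and $\beta_1$. For $\beta\le\beta_1$, let $f(\beta)$ be the largest $s_0\le1$ such that $z$ has an $(\eps,\beta,s)$-certificate for all $s\in(0,s_0)$. The function $f$ is positive, and it is semi-algebraic by the Tarski--Seidenberg theorem. By Lemma~\ref{lem-growth}(a), there is $K$ with $\beta^{K+1}<f(\beta)$ for all small $\beta$. Hence Lemma~\ref{lem-sound} applies, with this $K$, for all small $\beta_0$. Letting $\beta_0\to0$ gives $w\le z$.\qed
\end{proof}

\subsection{Solving $\CN$}
\label{sec-formula}

The existence of a certificate is expressed by a short existential formula. For each rule $e=(q,d,q')$, introduce variables $Y_e$ and $M_e$ subject to
\[
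Y_e=u(q')-u(q)-sd,\qquad (M_e\ge Y_e\wedge M_e\ge-Y_e)\ \vee\ \beta M_e\ge Y_e^2 .
\]
The second condition says that $M_e\ge m_\beta(Y_e)$. Condition~(\ref{eq-cert}) becomes
\[
z(q)\ge1\ \vee\ \bigwedge_{a\in A(q)}\ \sum_{b,e}\mu_q(b)\,P(q,a,b)(e)\,(Y_e+\eps M_e)\le0 .
\]
Safety and the infimum in Proposition~\ref{prop-safe} add a constant number of quantifier blocks. So the vector $w$ is defined by a short formula. Together with Lemma~\ref{lem-descent}, (R1) and (R2), this proves Theorem~\ref{thm-cn}.

\subsection{Mean-Payoff Thresholds and Qualitative Winning}
\label{sec-mp}

A \emph{mean-payoff threshold objective} has the form $\{\liminf_t S_t/t\bowtie c\}$ or $\{\limsup_t S_t/t\bowtie c\}$, where ${\bowtie}\in\{<,\le,\ge,>\}$. For such objectives an OC-CSG is simply a finite concurrent game whose rewards are the updates.

\begin{theorem}\label{thm-mp}
Let $\G$ be rational. Let $O$ be $\CN$, its complement, or a mean-payoff threshold objective with rational $c$. Then $\Val^O(q)$ is algebraic and can be compared with a given rational in \PSPACE. Whether a given player wins $O$ from $q$ almost surely, or positively, is also decidable in \PSPACE.
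\end{theorem}

Write $\MP_{\bowtie c}=\{\liminf_t S_t/t\bowtie c\}$. Let $v^c$ and $w^c$ be the functions $v$ and $w$ of the game in which every update $d$ is replaced by $d-c$. They are non-decreasing in $c$.

\begin{lemma}\label{lem-mp}
$\Val^{\MP_{\le c}}(q)=\inf_{c'>c}w^{c'}(q)$ and $\Val^{\MP_{<c}}(q)=\sup_{c'<c}w^{c'}(q)$.
\end{lemma}

For $X\subseteq Q$, call an action $a\in A(q)$ \emph{$X$-preserving} if the next state lies in $X$ with probability $1$ against every action of Min. If every state of $X$ has such an action, let $\G|X$ be the game on $X$ in which Max may use only these actions. Starting from $X=Q$, repeat the following step until $X$ no longer changes:
\begin{quote}
If some state of $X$ has no $X$-preserving action, remove it. Otherwise, if some state has $O$-value less than $1$ in $\G|X$, remove it.
\end{quote}
Let $X^*$ be the resulting set.

\begin{lemma}\label{lem-as}
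Let $O$ be as in Theorem~\ref{thm-mp}. From $X^*$, Max wins $O$ almost surely. From $Q\smallsetminus X^*$, Min wins the complement of $O$ positively.
\end{lemma}

\begin{proof}[of Theorem~\ref{thm-mp}]
Proposition~\ref{prop-safe} holds for real updates. Hence the formula of Section~\ref{sec-formula}, with $d-c'$ in place of $d$, defines $w^{c'}$ with $c'$ as a free variable. By Lemma~\ref{lem-mp}, the values of $\MP_{\le c}$ and $\MP_{<c}$ have short definitions. The remaining objectives reduce to these two and to $\CN$: complementing the objective exchanges the players, and negating the updates exchanges $\liminf$ and $\limsup$. Finally, $X^*$ is computed with polynomially many value comparisons. Lemma~\ref{lem-as}, applied with either player in the role of Max, gives the almost-sure and positive winning sets.\qed
\end{proof}

\section{OC-CSGs with Boundary}
\label{sec-boundary}

We now return to termination. The proofs for this section are in Appendix~\ref{app-boundary}. Since $w$ has a short definition, we can repeat the proof of Proposition~\ref{prop-safe} with part (b) of Lemma~\ref{lem-growth} in place of part (a). This gives an explicit rate of convergence.

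\begin{theorem}\label{thm-rate}
There is a polynomial $p$ with the following property. Let $\G$ be rational, let $\eta\in(0,1/2]$ be rational, and let $N=\lceil(1/\eta)^{2^{p(\|\G\|)}}\rceil$. Then
\[
w(q)\le v(q,n)\le w(q)+\eta\qquad\text{for all $q\in Q$ and $n\ge N$},
\]
and Min has a computable strategy that guarantees the upper bound.
\end{theorem}

Here a strategy is \emph{computable} if an algorithm, given the input and a history, returns its mixed action as a vector of algebraic numbers. For a fixed game, the theorem gives $v(q,n)-w(q)=O(n^{-\alpha})$ for some $\alpha>0$.

We may therefore stop the game when the counter reaches $N$, and pay $w$ there. This leaves a finite game.

\begin{theorem}\label{thm-approx}
Given a rational game $\G$, a configuration $(q,n)$ with $n$ a positive integer, and a rational $\eta\in(0,1/2]$, one can compute a rational number within $\eta$ of $v(q,n)$. The space used is polynomial in the input length and in $(1/\eta)^{2^{\poly(\|\G\|)}}$. Both players have computable $\eta$-optimal strategies.
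\end{theorem}

Approximation does not tell us whether the value is exactly $1$. For this question we show, as \cite{BBEKW10} does for one player, that termination and $\CN$ have the same qualitative answers from counter $|Q|$ onwards.

\begin{theorem}\label{thm-qual}
Given a unit game and a configuration $(q,n)$, with $n$ in binary, it is decidable in \PSPACE\ whether $v(q,n)=1$, and whether Max wins $\NT(n)$ from $q$ almost surely.
\end{theorem}

In finite concurrent games the corresponding questions are decidable in polynomial time \cite{AHK07}. With a counter they encode exact numerical comparisons. A finite concurrent game is \emph{stopping} if, under all strategies, it almost surely ends in one of two terminal states, \emph{win} and \emph{lose}.

\begin{proposition}\label{prop-hard}
Deciding whether the value of reaching \emph{win} in a stopping game is at least $1/2$ reduces in polynomial time to each problem of Theorem~\ref{thm-qual}.
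\end{proposition}

\appendix

\section{Proofs of Section~\ref{sec-noboundary}}
\label{app-noboundary}

\subsection{Proof of Lemma~\ref{lem-descent}}

Choose $x_0>0$ with $v(\cdot,x_0)\le w+\eta/2$, and put $x=x_0+D+W$. If $T<\infty$, then $x+S_T\ge x_0$, and so $v(q_T,x+S_T)\le w(q_T)+\eta/2$. By Lemma~\ref{lem-basic}(b), Max can ensure
\[
\E[\one_{T<\infty}\,v(q_T,x+S_T)]\ge v(q,x)-\eta/2\ge w(q)-\eta/2 .
\]
This proves the first claim.

Let Max play such strategies one after another, with $D=1$ and error $\eta2^{-k}$ in phase $k\ge1$. Let $T_k$ be the time at which phase $k$ ends. By induction,
\[
\E[\one_{T_k<\infty}\,w(q_{T_k})]\ge w(q)-\eta(1-2^{-k}).
\]
Since $w\le1$, the probability that every phase ends is at least $w(q)-\eta$. All such runs lie in $\CN$. On the other hand, $\CN\subseteq\NT(x)$ for every $x$, so Min can hold the probability of $\CN$ to $v(q,x)$, which tends to $w(q)$.\qed

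\subsection{Proof of Lemma~\ref{lem-complete}}

Choose $\delta\in(0,\rho^2]$ such that $w(q)+\delta<1$ whenever $w(q)<1$. Choose $x_0>0$ with $v(\cdot,x_0)\le w+\delta/4$, and put
\[
s_0=\frac{\delta}{4(x_0+W)} .
\]
Fix $\eps$, $\beta$ and $s$ as in the lemma, and write $\varphi=\varphi_{\eps,\beta}$. Note that $\delta\le\beta^2\le\beta$.

\paragraph{A concave change of scale.}
Define
\[
h(y)=\begin{cases} y & y\le-2\beta,\\ -(y-2\beta)^2/(8\beta) & |y|\le2\beta,\\ 0 & y\ge2\beta,\end{cases}
\qquad
\psi(t)=t+32\eps\Bigl(\frac\beta2+\sum_{r\in C}\bigl(r+h(t-r)\bigr)\Bigr).
\]
The function $h$ is concave and continuously differentiable, with $0\le h'\le1$. Hence $\psi$ is concave, and $1\le\psi'\le1+32\eps|Q|\le2$. We have $h(0)=-\beta/2$, and $r+h(t-r)=\min\{t,r\}$ when $|t-r|\ge2\beta$. Since $g\ge2\beta$, it follows that
\[
\psi(w(q))=z_\eps(q)\qquad\text{for all }q\in Q.
\]

Let $r\in C$ and $t\in[r,r+\beta]$. The interval $[t-\beta,t+\beta]$ lies within $[r-2\beta,r+2\beta]$, where $\psi'$ decreases at rate at least $8\eps/\beta$. Elsewhere $\psi'$ is non-increasing. So for every real $y$,
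\[
\psi(t+y)-\psi(t)\le\psi'(t)\,y-8\eps\int_0^{|y|}\min\{\theta/\beta,1\}\,d\theta\le\psi'(t)\,y-4\eps\,m_\beta(y).
\]
Also $|\psi(t+y)-\psi(t)|\le2|y|$, which gives $m_\beta(\psi(t+y)-\psi(t))\le4m_\beta(y)$. Therefore
\begin{equation}\label{eq-concave}
\varphi\bigl(\psi(t+y)-\psi(t)\bigr)\le\psi'(t)\,y .
\end{equation}

\paragraph{Eliminating the counter.}
Put $V(q,x)=\psi(v(q,x))$ and
\[
u(q)=\inf_{x\ge-W}\bigl(V(q,x)+s(x+W)\bigr).
\]
Since $v(q,x)\ge w(q)$, we have $u\ge z_\eps$. Taking $x=x_0$ gives $u\le z_\eps+3\delta/4$. In particular, $\|u-z_\eps\|_\infty\le\beta^2$.

It remains to find $\mu_q$ when $z_\eps(q)<1$. In this case $w(q)<1$. Let $\iota\in(0,\delta/4]$, and pick $x\ge-W$ with
\[
V(q,x)+s(x+W)\le u(q)+\iota .
\]
As $\psi'\ge1$, we get $0\le v(q,x)-w(q)\le V(q,x)-z_\eps(q)\le\delta$. This has two consequences. First, (\ref{eq-concave}) applies with $t=v(q,x)$. Second, $v(q,x)<1$, so $x>0$.

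For every rule $(q,d,q')$ we thus have $x+d\ge-W$, and hence $u(q')\le V(q',x+d)+s(x+d+W)$. By the choice of $x$,
\[
u(q')-u(q)-sd-\iota\le V(q',x+d)-V(q,x).
\]
Let $\mu$ be the mixed action that Lemma~\ref{lem-basic}(a) gives at $(q,x)$. By monotonicity of $\varphi$ and (\ref{eq-concave}), every $a\in A(q)$ satisfies
\[
\E_{q,a,\mu}\bigl[\varphi(u(q')-u(q)-sd-\iota)\bigr]\le\psi'(v(q,x))\;\E_{q,a,\mu}\bigl[v(q',x+d)-v(q,x)\bigr]\le0 .
\]
Let $\iota\to0$ along a sequence on which $\mu$ converges. By continuity, the limit $\mu_q$ satisfies (\ref{eq-cert}).\qed

\subsection{Proof of Lemma~\ref{lem-sound}}

Put $\gamma=\eps/512$ and $\kappa=32\gamma=\eps/16$. Thus $W\beta_0\le\gamma\le2^{-10}$. For $x\in\Rset$ define
\[
\ell(x)=\beta_0^{-K}+\gamma\max\{x,0\},\qquad
\beta(x)=\ell(x)^{-1/K},\qquad
s(x)=\frac{\beta(x)}{\ell(x)}=\beta(x)^{K+1}.
\]
Then $\ell(x)\ge W$, $\beta(x)\le\beta_0$ and $s(x)\le\beta(x)^2$. Define also
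\begin{equation}\label{eq-F}
F(x)=\int_x^\infty s(y)\,dy=\frac{K\beta(x)}{\gamma}+\beta_0^{K+1}\max\{-x,0\}.
\end{equation}
If $|x-n|\le2\ell(n)$, then $\ell(x)/\ell(n)\in[1-2\gamma,1+2\gamma]$. Since $s=\ell^{-1-1/K}$, this gives $|s(x)-s(n)|\le5\gamma s(n)$. Hence, for $|x-n|\le2\ell(n)$,
\begin{equation}\label{eq-slow}
\beta(x)^2\le2\beta(n)^2,\qquad F(x)\le F(n)-s(n)(x-n)+10\gamma\beta(n).
\end{equation}

\paragraph{The strategy.}
For each real $n$, fix an $(\eps,\beta(n),s(n))$-certificate $(u_n,\mu^n)$ for $z$. Min stores a \emph{base point} $n$, initially $0$, and plays $\mu^n_q$ in state $q$. If after a round $|S_t-n|\ge\ell(n)$, Min resets $n$ to $S_t$. Let $n_t$ be the base point after $t$ rounds, including any reset. Then $|S_t-n_t|<\ell(n_t)$ for all $t$.

We analyze the strategy with the potential
\[
U_n(q,x)=z(q)+F(n)+\xi+\frac{\kappa\,\xi^2}{\beta(n)},
\qquad\text{where}\quad \xi=u_n(q)-z(q)-s(n)(x-n).
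\]

\paragraph{A round does not increase the expected potential.}
Suppose that $|x-n|<\ell(n)$ and $z(q)<1$. Write $\beta,s,\ell$ for the values of these functions at $n$. Consider a rule $(q,d,q')$. Put $x'=x+d$, and let $\xi'$ be the value of $\xi$ at $(q',x')$, still with base point $n$. Then
\[
|\xi|\le\beta+\beta^2,\qquad |\xi'-\xi|\le(2+W)\beta^2\le\beta/2 ,
\]
so both $|\xi|$ and $|\xi'|$ are at most $2\beta$. Put
\[
Y=u_n(q')-u_n(q)-sd=z(q')-z(q)+\xi'-\xi,\qquad \lambda=1+2\kappa\xi/\beta .
\]
The number $\lambda$ does not depend on the rule, and $|\lambda-1|\le4\kappa\le1/2$. The potential changes by
\[
\Delta=U_n(q',x')-U_n(q,x)=Y+\kappa(\xi'^2-\xi^2)/\beta .
\]
There are two cases.
\begin{itemize}
\item If $z(q')=z(q)$, then $Y=\xi'-\xi$ and $|Y|\le\beta$. So $\Delta=\lambda Y+\kappa Y^2/\beta=\lambda Y+\kappa\,m_\beta(Y)$.
\item If $z(q')\ne z(q)$, then $|Y|\ge2\beta_0-\beta/2\ge\beta$. So $\Delta\le Y+4\kappa\beta\le\lambda Y+8\kappa|Y|=\lambda Y+8\kappa\,m_\beta(Y)$.
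\end{itemize}
Since $8\kappa=\eps/2\le\lambda\eps$, both cases give $\Delta\le\lambda\,\varphi_{\eps,\beta}(Y)$. By (\ref{eq-cert}), the expectation of $\Delta$ is at most $0$ against every action of Max.

\paragraph{A reset does not increase the potential.}
If the round causes a reset, then $\ell\le|x'-n|\le\ell+W\le2\ell$. So $|\xi'|\ge\beta-\beta^2$, and $\kappa\xi'^2/\beta\ge\kappa\beta/2=16\gamma\beta$. Using (\ref{eq-slow}) and $\beta\le\gamma$, we obtain
\begin{align*}
U_n(q',x')&\ge z(q')+F(n)-s(x'-n)-\beta^2+16\gamma\beta\\
&\ge z(q')+F(x')+6\gamma\beta-\beta^2\ \ge\ z(q')+F(x')+5\beta^2 .
\end{align*}
With the new base point $x'$, the quantity $\xi$ has absolute value at most $\beta(x')^2$. Therefore
\[
U_{x'}(q',x')\le z(q')+F(x')+2\beta(x')^2\le z(q')+F(x')+4\beta^2\le U_n(q',x').
\]

\paragraph{The bound.}
Let $M_t=U_{n_t}(q_t,S_t)$. By (\ref{eq-F}), $F(n)\ge4\beta(n)$ for all $n$. Since $|\xi|\le2\beta(n_t)$, we get
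\begin{equation}\label{eq-lower}
M_t\ge z(q_t)+F(n_t)/2\ge0 .
\end{equation}
In particular, $M_t<1$ implies $z(q_t)<1$. So $M_t$, stopped when it first reaches $1$ or more, is a non-negative supermartingale under every strategy of Max. The probability that it ever reaches $1$ is therefore at most
\[
M_0\le z(q)+K\beta_0/\gamma+2\beta_0^2\le z(q)+1024K\beta_0/\eps .
\]

Finally, suppose that $S_t\le-3\beta_0^{-K-1}$. We have $n_t-\ell(n_t)<S_t$, whereas $n-\ell(n)\ge-\beta_0^{-K}$ for all $n\ge0$. So $n_t<0$, and then $n_t<S_t+\beta_0^{-K}\le-2\beta_0^{-K-1}$. By (\ref{eq-F}), $F(n_t)\ge2$, and by (\ref{eq-lower}), $M_t\ge1$.\qed

\subsection{Proof of Lemma~\ref{lem-growth}}

The graph of $f$ is defined by sign conditions on finitely many non-zero polynomials in $(\rho,y)$. Let $D\ge1$ bound their degrees. The graph has no interior point, so at each point $(\rho,f(\rho))$ one of these polynomials vanishes. Write it as $y^j\sum_{i=0}^{D}P_i(\rho)y^i$, where $P_0$ is not the zero polynomial. Since $0<f(\rho)\le1$,
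\begin{equation}\label{eq-root}
|P_0(\rho)|\le f(\rho)\sum_{i=1}^{D}|P_i(\rho)| .
\end{equation}
For small $\rho$, the left side is at least a positive constant times $\rho^D$, and the sum is bounded. There are finitely many polynomials, so (a) follows.

For (b), by (R2) we may take $D=2^{\poly(L)}$ and assume that all coefficients are integers of absolute value at most $2^D$. For $\rho\le2^{-D-2}$ we then have $|P_0(\rho)|\ge\rho^D/2$ and $|P_i(\rho)|\le2^{D+1}$. By (\ref{eq-root}),
\[
f(\rho)\ge\rho^D/(D\,2^{D+2})\ge\rho^{D+2}.
\]
For arbitrary $\rho\le1/2$, monotonicity gives $f(\rho)\ge f(\rho^{D+2})\ge\rho^{(D+2)^2}$.\qed

\subsection{Proof of Lemma~\ref{lem-mp}}

Write $w^+=\inf_{c'>c}w^{c'}$ and $w^-=\sup_{c'<c}w^{c'}$. By Lemma~\ref{lem-descent}, $w^{c'}$ is the value of $\CN^{c'}=\{\liminf_t(S_t-c't)=-\infty\}$. Fix $\eta>0$ and put $\eta_k=\eta2^{-k}$ for $k\ge1$.

\paragraph{The objective $\MP_{\le c}$.}
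It is contained in $\CN^{c'}$ for every $c'>c$, so Min can hold its probability to $w^+(q)+\eta$.

For Max, choose $c_k>c$ decreasing to $c$, with $w^{c_k}\le w^++\eta_k$. Suppose that phase $k$ starts at time $t$. Max plays the strategy of Lemma~\ref{lem-descent} for the updates $d-c_k$, with $D=1+|S_t-c_kt|$ and error $\eta_k$. If the phase ends, at time $T$, then $T>t$ and $S_T/T\le c_k$. Conditionally on the history up to time $t$,
\[
\E[\one_{T<\infty}\,w^+(q_T)]\ge w^+(q_t)-2\eta_k .
\]
As in the proof of Lemma~\ref{lem-descent}, every phase ends with probability at least $w^+(q)-2\eta$. All such runs lie in $\MP_{\le c}$.

\paragraph{The objective $\MP_{<c}$.}
It contains $\CN^{c'}$ for every $c'<c$, so Max can guarantee $w^-(q)-\eta$.

For Min, choose $c_k<c$ increasing to $c$, with $w^{c_k}\ge w^--\eta_k$. Choose $x_k>0$ with $v^{c_k}(\cdot,x_k)\le w^-+\eta_k$. Phase $k$ has a fixed length $L_k\ge k(x_1+\dots+x_{k+1})$. In it Min plays the strategy of Lemma~\ref{lem-basic}(a) for a fresh counter with initial value $x_k$ and updates $d-c_k$. The phase \emph{fails} if this counter falls to $0$ or below.

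Let $q^{\mathrm{in}}$ and $q^{\mathrm{out}}$ be the first and last states of phase $k$. Until failure, $v^{c_k}$ is a supermartingale, and it is always at least $w^--\eta_k$. So, conditionally on the earlier history,
\[
\E[\one_{\text{failure}}+\one_{\text{no failure}}\,w^-(q^{\mathrm{out}})]\le w^-(q^{\mathrm{in}})+2\eta_k .
\]
By induction, the probability that some phase fails is at most $w^-(q)+2\eta$.

Suppose that no phase fails, and let $k(i)$ be the phase containing round $i$. Then
\[
S_t\ge\sum_{i=1}^{t}c_{k(i)}-(x_1+\dots+x_{k(t)}).
\]
The first term is $ct-o(t)$. The second is $o(t)$ by the choice of the lengths $L_k$. Hence $\liminf_t S_t/t\ge c$.\qed

\subsection{Proof of Lemma~\ref{lem-as}}

We use that membership in $O$ is unaffected by removing a finite prefix of a run.

\paragraph{States in $X^*$.}
Every state of $\G|X^*$ has value $1$. For each $q\in X^*$, fix a strategy $\sigma_q$ in this game that guarantees probability at least $3/4$. Call a history from $q$ \emph{bad} if, against the continuation of $\sigma_q$ after it, some strategy of Min gives $O$ probability less than $1/2$.

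Under $\sigma_q$ and any strategy of Min, a bad history occurs with probability at most $1/2$. Otherwise Min could switch strategy at the first bad history and push the probability of $O$ below $3/4$. Along a run with no bad prefix, the conditional probability of $O$ stays at least $1/2$. By L\'evy's zero-one law, almost every such run lies in $O$.

Let Max play $\sigma_q$ until the history is bad, then forget the history and start $\sigma_{q'}$ in the current state $q'$, and so on. Almost surely there are finitely many restarts, and the run after the last one lies in $O$.

\paragraph{States outside $X^*$.}
For a removed state $q$, let $X_q$ be the set $X$ just before its removal. If $q$ was removed because of its value, let $\pi_q$ be a strategy of Min that keeps the probability of $O$ below $1$ in $\G|X_q$, extended arbitrarily to $\G$. For all other states, let $\pi_q$ be arbitrary.

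Min draws $k\ge0$ with probability $2^{-k-1}$, plays uniformly at random for $k$ rounds, and then starts $\pi_{q_k}$. By Kuhn's theorem this mixture is equivalent to a strategy in our sense.

Fix an initial state outside $X^*$ and a strategy $\sigma$ of Max. Call a history \emph{possible} if it has positive probability under $\sigma$ and uniform play by Min. Choose a possible history $h$ whose last state $q$ was removed as early as possible. Then every possible history ends in $X_q$. Since uniform play uses all actions of Min, $\sigma$ uses only $X_q$-preserving actions after possible histories. Thus $q$ was removed because of its value, and after $h$ the strategy $\sigma$ acts as a strategy of $\G|X_q$. With positive probability, $k$ is the length of $h$ and $h$ occurs. Given this event, $O$ fails with positive probability.\qed

\section{Proofs of Section~\ref{sec-boundary}}
\label{app-boundary}

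\subsection{Proof of Theorem~\ref{thm-rate}}

By Section~\ref{sec-formula}, $w$ has a short definition. Hence so do $g$ and the map $\eps\mapsto z_\eps$. To express the sum over $C$, order the states and count a state only if no earlier state has the same value.

For $\rho\in(0,1/2]$, let $f(\rho)$ be the largest $s_0\le1$ for which the conclusion of Lemma~\ref{lem-complete} holds. The function $f$ is positive by that lemma. It is non-decreasing and has a short definition. Apply Lemma~\ref{lem-growth}(b) to $f$ and to the constant function $g$. We obtain $K=2^{\poly(\|\G\|)}$ with
\[
f(\rho)\ge\rho^K\quad\text{for all }\rho\in(0,1/2],\qquad g\ge2^{-K}.
\]
So $z_\eps$ has an $(\eps,\beta,\beta^{K+1})$-certificate for all $\eps\le\eps_0$ and all $\beta\le2^{-K-1}$. Now put
\[
\eps=\frac{\eta}{64|Q|},\qquad
\beta_0=\min\Bigl\{2^{-K-1},\ \frac{\eps}{512W},\ \frac{\eps\eta}{2048K}\Bigr\}.
\]
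Lemma~\ref{lem-sound} applies to $z_\eps$. For every $n\ge3\beta_0^{-K-1}$, its strategy holds the termination probability to $z_\eps(q)+\eta/2\le w(q)+\eta$. Since $\eta\le1/2$, we have $3\beta_0^{-K-1}\le(1/\eta)^{2^{\poly(\|\G\|)}}$.

The base points of this strategy are integers, so $\beta(n)$ and $s(n)$ are algebraic, as are the entries of $z_\eps$. The certificates for a given base point form a non-empty semi-algebraic set defined over the algebraic numbers, and an algebraic point of such a set can be computed \cite{BPR06}. Hence the strategy is computable.\qed

\subsection{Proof of Theorem~\ref{thm-approx}}

Let $\eta'=\eta/8$, and take $N$ from Theorem~\ref{thm-rate} for the error $\eta'$. By Theorem~\ref{thm-cn} and binary search, compute a rational $\tilde w\in[0,1]^Q$ with $\|\tilde w-w\|_\infty\le\eta'$. Then $|v(q',x)-\tilde w(q')|\le2\eta'$ for all $q'$ and all $x\ge N$.

Stop the game as soon as the counter is outside $\{1,\dots,N-1\}$. Pay $1$ if the counter is at most $0$, and $\tilde w(q')$ if it is at least $N$ and the state is $q'$. Pay $0$ if the game never stops. By Lemma~\ref{lem-basic}(b), the value of this game is within $2\eta'$ of $v(q,n)$.

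If $n\ge N$, this value is $\tilde w(q)$. Otherwise, replace each payment by a lottery between a winning and a losing sink. The result is a finite concurrent reachability game with $O(N|Q|)$ states. Its value can be approximated within $\eta'$ in space polynomial in its size and $\log(1/\eta')$ \cite{EY08}. We obtain $\tilde v$ with $|\tilde v-v(q,n)|\le3\eta'$.

Min has an optimal stationary strategy in the finite game, as in Lemma~\ref{lem-basic}(a). It can be computed from the algebraic values of that game. Min follows it until the counter is at least $N$, and then switches to the strategy of Theorem~\ref{thm-rate}. From a state $q'$ the latter concedes at most $\tilde w(q')+2\eta'$. In total Min concedes at most $v(q,n)+4\eta'$.

For Max, compute $v_k(q,n)$ for $k=1,2,\dots$ by backward induction until $v_k(q,n)\ge\tilde v-4\eta'$. By Lemma~\ref{lem-basic}(a) this happens for some $k$. An optimal $k$-round strategy then guarantees $v(q,n)-7\eta'$.\qed

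\subsection{Proof of Theorem~\ref{thm-qual}}

For integers $n\ge0$, let $Z_n$ be the set of states $q$ with $v(q,n)=1$. Let $Z'_n$ be the set of states from which Max wins $\NT(n)$ almost surely. Both sequences start with $Q$ and are non-increasing. For $X\subseteq Q$, let $\mathit{Down}(X)$ be the event that $S_t$ reaches $-1$, and first does so in a state of $X$.

Apply Lemma~\ref{lem-basic}(b) from the counter $n+1$, stopping at the counter $n$. The payment is $1$ in states of $Z_n$, and is bounded away from $1$ in the other states. Hence $q\in Z_{n+1}$ iff $\mathit{Down}(Z_n)$ has value $1$ from $q$.

Similarly, $q\in Z'_{n+1}$ iff Max wins $\mathit{Down}(Z'_n)$ from $q$ almost surely. One direction follows by concatenating strategies. For the other, an almost surely terminating strategy must remain so after every history that Min can produce with positive probability.

Thus in each sequence every set determines the next, by a rule that does not depend on $n$. Each sequence is therefore constant from its first repetition onwards, and in particular for $n\ge|Q|$. It follows that
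\[
Z_{|Q|}=\{q\mid w(q)=1\}.
\]
From $Z'_{|Q|}$, Max can almost surely lower the counter by one and return to $Z'_{|Q|}$. Repeating this wins $\CN$ almost surely. Conversely, $\CN\subseteq\NT(|Q|)$. So $Z'_{|Q|}$ is the set of states from which Max wins $\CN$ almost surely. By Theorem~\ref{thm-mp}, both $Z_{|Q|}$ and $Z'_{|Q|}$ can be computed in polynomial space. This settles the case $n\ge|Q|$.

For $n<|Q|$, consider the finite game on $Q\times\{0,\dots,|Q|\}$ in which the counter values $0$ and $|Q|$ are absorbing. By the same two arguments, $q\in Z_n$ iff reaching $(Q\times\{0\})\cup(Z_{|Q|}\times\{|Q|\})$ has value $1$ from $(q,n)$, and $q\in Z'_n$ iff Max can reach $(Q\times\{0\})\cup(Z'_{|Q|}\times\{|Q|\})$ almost surely. Both questions are decidable in polynomial time \cite{AHK07}.\qed

\subsection{Proof of Proposition~\ref{prop-hard}}

Let the stopping game have initial state $q$ and value $\nu$. Both players have optimal strategies in it \cite{Sha53}. Give all its transitions the update $0$. Let \emph{win} return to $q$ with update $-1$, and let \emph{lose} return to $q$ with update $+1$. Start with the counter at $1$, and let $X_k$ be the counter after the $k$-th return, stopped at $0$.

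If $\nu\ge1/2$, optimal play by Max in each copy makes $X_k$ a non-negative supermartingale. It converges almost surely, and it moves by $\pm1$ until it is $0$. So the game terminates almost surely.

If $\nu<1/2$, choose $\nu'\in(\nu,1/2)$ and put $\theta=\nu'/(1-\nu')$. Optimal play by Min in each copy makes $\theta^{X_k}$ a supermartingale. So $v(q,1)\le\theta<1$.\qed

\section{Why the turn-based arguments do not carry over}
\label{app-examples}

The first two examples are counter versions of classical games. Each has a main state $q$, a sink \emph{safe} whose loop has update $0$, and a sink \emph{ruin} whose loop has update $-1$. Moves into the sinks have update $0$.

\paragraph{Convergence need not be exponential.}
In the hide-or-run game (see \cite{AHK07}), Min hides or runs, and Max waits or throws. The pair (hide, wait) stays in $q$ with update $-1$. The pair (run, throw) leads to \emph{ruin}, and the other two pairs lead to \emph{safe}. Solving the matrix game gives $v(q,n)=v(q,n-1)/(1+v(q,n-1))$. Hence $v(q,n)=1/(n+1)$.

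\paragraph{Strategies that ignore the counter can be worthless.}
In the Big Match \cite{BF68}, Max chooses $d\in\{-1,+1\}$, and Min continues or stops. Continuing stays in $q$ with update $d$. Stopping leads to \emph{safe} if $d=-1$, and to \emph{ruin} if $d=+1$. The function $\frac12+\frac1{2(n+1)}$ satisfies the optimality equations, so $w(q)\le1/2$. Suppose now that Min stops with a fixed probability in every round. If it is $0$, Max always plays $-1$. Otherwise Max always plays $+1$. In both cases $\CN$ holds almost surely.

\paragraph{The cut-off must be doubly exponential.}
Take a finite concurrent reachability game, and let Min be the player who wants to reach the target. Decrement the counter in every round until the target is reached, and leave it unchanged afterwards. Then $1-v(q,n+1)$ is the value of reaching the target within $n$ rounds, and $1-w(q)$ is the value of reaching it eventually. Hansen, Ibsen-Jensen and Miltersen \cite{HIM14} give games with a fixed number of actions in which these two values differ by a constant until $n$ is doubly exponential in the number of states. So $N$ in Theorem~\ref{thm-rate} must be doubly exponential, even for constant $\eta$.

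\end{document}
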